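\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cA}{\mathcal A}
\newcommand{\cAal}{\mathcal A^{\mathrm{al}}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\Id}{\mathds 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\up}{\uparrow}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\stk}{\mathbin{\hat\otimes}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
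\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{The Hall index of an invertible state:\\ a proof by counting excitations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bachmann, Shapiro and Tauber on the Hall index of charge-symmetric invertible states of lattice fermions: the index is an integer, independent of the parent Hamiltonian, invariant under symmetric deformations and additive, and it takes every integer value. The index exists because flux insertion creates a summable number of excitations, which can be checked one site at a time. It is unambiguous because it is an integer-valued affine function of the generator of flux insertion. The same argument shows that it does not depend on the choice of inverse state.
\end{abstract}

\section{Introduction}

Laughlin~\cite{Laughlin} explained the integer quantum Hall effect through the charge displaced by one quantum of magnetic flux. For independent electrons, Avron, Seiler and Simon~\cite{ASS} identified this charge with the index of a pair of projections. For interacting electrons, Bachmann, Shapiro and Tauber~\cite{BST} replaced the projections by pure states. To a symmetric invertible state $\omega$ of fermions on $\ZZ^2$ they attach the number
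\[
\cI(\omega)=\cN(\psi,\psi^D),
\]
where $\psi$ is $\omega$ stacked with an inverse, $\psi^D$ arises from $\psi$ by flux insertion, and $\cN$ is their index of a pair of pure states. Their main result~\cite[Theorem~3.31]{BST} asserts the integrality, well-definedness, continuity, additivity and surjectivity of $\cI$.

In this note we prove that result in full, including the existence of the index; see Theorem~\ref{thm:main}. Apart from textbook facts on GNS representations and quasi-free states, we import only the two standard locality estimates (L1) and (L2) stated below, which are needed already to write down the definition of $\cI$.

The proof rests on two observations. The first concerns the main difficulty, which is to show that $\psi$ and $\psi^D$ differ by a unitary in the observable algebra. The state $\psi$ is the common vacuum of commuting projections $e_x$, one for each site. By the union bound, the unitary exists as soon as the numbers $\psi^D(e_x)$ decay rapidly, and this decay follows from Duhamel's formula. The second observation is that the admissible generators of flux insertion form an affine space, on which the index is an affine function. Being an integer, it is constant.

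Quantization of the interacting Hall conductance was first proved on large tori by Hastings and Michalakis~\cite{HM}; see also~\cite{BBDF}. Kapustin and Sopenko~\cite{KS} treated invertible states in infinite volume, and the fermionic construction used in~\cite{BST} is that of Bachmann, Bols and Rahnama~\cite{BBR}. Recently Drouot~\cite{Drouot} streamlined Laughlin's argument for spin systems and extended it to fractional values. For integer quantization he assumes that pure states which agree locally with the ground state far from the origin differ from it by an almost local unitary. Here a statement of that kind has to be proved.

Section~\ref{sec:pair} recalls the index of a pair of pure states. Section~\ref{sec:hall} begins with a closer comparison to earlier proofs, then constructs $\cI$ and proves its first four properties. Surjectivity is proved in Section~\ref{sec:free}.

\section{The index of a pair of pure states as an eigenvalue}\label{sec:pair}

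Let $\rho_t$ be a strongly continuous, $2\pi$-periodic group of automorphisms of a unital C*-algebra, with generator $\delta$. We write $\Ad_u(A)=u^*Au$.

\begin{defn}[Index of a pair~\cite{BST}]
Let $\psi$ and $\nu$ be $\rho$-invariant pure states with $\nu=\psi\circ\Ad_u$ for a unitary $u$ in the domain of $\delta$. Then
$\cN_\rho(\psi,\nu):=\ii\,\psi(u^*\delta(u))$.
\end{defn}

The next lemma is part of \cite[Theorem~2.5]{BST}. The proof below parallels the treatment of a $\ZZ_2$-symmetry in~\cite{MS}.

\begin{lem}\label{lem:integer}
$\cN_\rho(\psi,\nu)$ is an integer and does not depend on $u$.
\end{lem}

\begin{proof}
In the GNS representation of $\psi$, with cyclic vector $\Omega$, define unitaries by $U_tA\Omega=\rho_t(A)\Omega$. The representation is irreducible, so $\nu$ determines the line $\CC u\Omega$. As $\nu$ is invariant, this line is invariant under the $2\pi$-periodic group $U_t$, which therefore acts on it as $\ee^{-\ii mt}$ for some $m\in\ZZ$. Differentiating $\psi(u^*\rho_t(u))=\ee^{-\ii mt}$ at $t=0$ gives $\cN_\rho(\psi,\nu)=m$.
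\end{proof}

\section{The Hall index}\label{sec:hall}

\subsection{Outline of the proof and comparison with earlier ones}

The argument has four steps.

\emph{Existence of the unitary} (Lemma~\ref{lem:count}). In~\cite{BST} the unitary is taken from \cite[Proposition~3.8 and Appendix~A]{BBR}. That proof compares the states in norm on the full algebras of two unbounded regions, glues the two estimates, and applies a transitivity theorem. Related criteria are \cite[Appendix~C]{KS} and \cite[Proposition~A.1]{AKS}. We need only one expectation value per site, so there are no norm estimates on unbounded regions and nothing to glue. The underlying idea, that a representation with a number operator is a Fock representation, is classical~\cite{DDR,Chaiken}. Building the unitary from plane rotations follows~\cite{KS,AKS}.

\emph{The Kubo formula} (Proposition~\ref{prop:laughlin}). The identity between displaced charge and Hall conductance is Laughlin's argument, as made rigorous in~\cite{KS} and~\cite{Drouot}. The dressing of the charge in Lemma~\ref{lem:transporter} is the one used in~\cite{BBDF,KS}. We prove the formula for every generator satisfying one linear equation, whether or not it comes from a Hamiltonian. No theorem on automorphic equivalence is needed.

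\emph{Invariance} (Theorem~\ref{thm:main}). Independence of the Hamiltonian is obtained in~\cite{BST} from a second application of the transitivity theorem and a homotopy of GNS vectors, and in~\cite{KS,Drouot} from identities between dressed charges. Here it is the affine argument described in the introduction. Invariance under deformations reduces to the continuity of a numerical series.

\emph{Surjectivity} (Section~\ref{sec:free}). The route in~\cite{BST} passes through the trivialization of Bloch bundles, the index of a pair of projections and spectral flow. We evaluate the Kubo formula directly in a two-band model.

\subsection{Observables, chains and locality}

Let $\cA$ be the CAR algebra over $\ell^2(\ZZ^2)\otimes\CC^n$ and $\cA_\Lambda$ the subalgebra of a set $\Lambda\subset\ZZ^2$. For finite $\Lambda$ this is a full matrix algebra, whose elements are called local. Distances $|x-y|$ and $d(x,S)$, and balls $B_x(r)$, refer to the maximum norm. With $\EE_\Lambda$ the trace-preserving conditional expectation onto $\cA_\Lambda$, set
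\[
\norm{A}_{k,x}=\norm A+\sup_{r=0,1,\dots}(1+r)^k\,\norm{A-\EE_{B_x(r)}A}.
\]
The \emph{almost local} algebra $\cAal$ consists of the elements for which all these norms are finite. Local elements are dense in it for these norms.

We write $O(r^{-\infty})$ for a quantity bounded by $C_k(1+r)^{-k}$ for every $k$. A family $(A_x)_{x\in\ZZ^2}$ is \emph{localized} if $\sup_x\norm{A_x}_{k,x}<\infty$ for every $k$. It is \emph{concentrated on} a set $S$ if in addition $\norm{A_x}=O(d(x,S)^{-\infty})$. Our estimates depend on a family only through these bounds, so they hold uniformly in any parameter in which the bounds are uniform.

\paragraph{Chains and their dynamics.}
A \emph{$0$-chain} $F$ is a localized family of even self-adjoint elements.\footnote{In \cite{BST} the tails of $F_x$ are measured relative to $\norm{F_x}$. The two conventions give the same derivations, as one sees by adding a large constant to every term.} It defines the derivation $\delta^F=\sum_y\ii[F_y,\,\cdot\,]$. A time-dependent $0$-chain has norm-continuous terms and is localized uniformly on bounded time intervals. We use the following commutator and Lieb--Robinson bounds from \cite[Section~2]{BTW}; the second is based on~\cite{TW}. To pass from $0$-chains to the interactions used there, expand $F_x$ in the differences $\EE_{B_x(r)}F_x-\EE_{B_x(r-1)}F_x$.

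\begin{itemize}
\item[(L1)] If $A$ or $B$ is even, then
$\norm{[A,B]}_{k,x}\le C_{k,m}(1+|x-y|)^{-m}\norm A_{k+m,x}\norm B_{k+m,y}$.
In particular, $\delta^F$ is continuous on $\cAal$ and maps localized families to localized families.

\item[(L2)] A time-dependent $0$-chain $F$ generates a unique strongly continuous family of automorphisms $\alpha^F_t$ with $\alpha^F_0=\mathrm{id}$ and $\partial_t\alpha^F_t(A)=\alpha^F_t(\delta^{F(t)}A)$ for $A\in\cAal$. On any time interval on which $F$ is uniformly localized,
\[
\norm{(\alpha^F_s)^{-1}\alpha^F_t(A)}_{k,x}\le b_k(|t-s|)\,\norm A_{k,x},
\]
where $b_k$ is increasing, grows at most polynomially, and does not depend on $x$.
\end{itemize}

The $\alpha^F_t$ are called \emph{locally generated automorphisms} (LGAs). They commute with fermionic parity. A composition of LGAs is an LGA: run one generator after the other, reparametrizing time so that both vanish at the junction.

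\begin{lem}\label{lem:conc}
Let $F$ be a $0$-chain and $(A_x)$ a localized family. If either of them is concentrated on $S$, then $\sum_y\norm{[F_y,A_x]}=O(d(x,S)^{-\infty})$.
\end{lem}

\begin{proof}
Let $d=d(x,S)$. By (L1), the terms with $|y-x|>d/2$ sum to $O(d^{-\infty})$. There are at most $(1+d)^2$ other terms, and each is at most $2\norm{F_y}\norm{A_x}=O(d^{-\infty})$.
\end{proof}

\paragraph{Charge and stacking.}
The on-site particle numbers $Q_x=\sum_ja^*_{x,j}a_{x,j}$ form a $0$-chain $Q$, which generates the $2\pi$-periodic gauge group $\rho^Q$. A $0$-chain is \emph{$Q$-preserving} if $\rho^Q$ fixes each of its terms; its LGAs then commute with $\rho^Q$. Two states are \emph{$Q$-equivalent} if they differ by such an LGA.

The stack $\hat\cA=\cA\stk\cA'$ of two systems is the CAR algebra whose internal space is the direct sum of the two internal spaces. Even states $\omega,\omega'$ define the state $\omega\stk\omega':AA'\mapsto\omega(A)\omega'(A')$. On $\hat\cA$ we have the layer charges $Q,Q'$ and the total charge $\hat Q=Q+Q'$. A state or $0$-chain on $\hat\cA$ is called \emph{symmetric} if it is invariant (termwise, for a chain) under both $\rho^Q$ and $\rho^{Q'}$. Symmetric states are even.

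Flux is coupled to the total charge, while only the first layer is measured. Accordingly, we let
\begin{itemize}
\item $\delta^\up$ and $\rho^\up_\phi$ be the derivation and the group generated by $\hat Q$ restricted to $\{x_2>0\}$;
\item $\delta_R$ be the derivation generated by $Q$ restricted to $\Lambda_R=\{x_1\ge-R\}$, for $R=0,1,\dots$
\end{itemize}
The group $\rho^\up$ is $2\pi$-periodic, commutes with both gauge groups and fixes every $Q_y$. We denote the horizontal axis by $\ell$, and its closed left and right halves by $\ell_-$ and $\ell_+$.

If $F$ is $\hat Q$-preserving, then $\delta^\up(F_x)$ can also be computed, up to a sign, from the charge in the lower half-plane. Applying Lemma~\ref{lem:conc} to both half-planes, and arguing likewise for $\delta_R$, we find
\begin{equation}\label{eq:boundary}
\begin{aligned}
&(\delta^\up F_x)\ \text{is concentrated on }\ell &&\text{if $F$ is $\hat Q$-preserving},\\
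&(\delta_R F_x)\ \text{is concentrated on }\{x_1=-R\} &&\text{if $F$ is $Q$-preserving}.
\end{aligned}
\end{equation}

\subsection{SRE states and their excitations}

A state $\psi$ is \emph{short-range entangled} (SRE) if $\psi=\psi_0\circ\alpha$ for an LGA $\alpha$ and a pure product state $\psi_0$. Throughout this subsection and the next, $\psi$ is a symmetric SRE state on $\hat\cA$. It is pure, and $\psi_0$ is even.

The density matrix of $\psi_0$ at a site $x$ is diagonalized by even rank-one projections $p_{x,j}\in\hat\cA_{\{x\}}$, and the product property gives $\psi_0=\sum_j\psi_0(p_{x,j}\,\cdot\,p_{x,j})$. By purity one of them, say $p_x$, has expectation $1$. The $p_x$ commute. For finite $\Lambda$, the projection $p_\Lambda=\prod_{x\in\Lambda}p_x$ satisfies
\begin{equation}\label{eq:p}
p_\Lambda Ap_\Lambda=\psi_0(A)\,p_\Lambda\quad(A\in\hat\cA_\Lambda),
\qquad\qquad
\Id-p_\Lambda\le\sum_{x\in\Lambda}(\Id-p_x).
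\end{equation}
We call $e_x=\alpha^{-1}(\Id-p_x)$ the \emph{excitation} at $x$. By (L2) the $e_x$ form a $0$-chain, and $\psi(e_x)=0$.

\begin{lem}[Counting excitations]\label{lem:count}
If a pure state $\nu$ satisfies $\nu(e_x)=O(|x|^{-\infty})$, then $\nu=\psi\circ\Ad_u$ for an almost local unitary $u$.
\end{lem}

\begin{proof}
Since $\alpha^{-1}$ preserves almost locality, we may replace $\nu$ by $\nu\circ\alpha^{-1}$ and assume $\alpha=\mathrm{id}$. We work in the GNS representation of $\nu$, on $\cH$ with cyclic vector $\xi$. Let $E_r$ project onto the vectors fixed by all $p_x$ with $|x|>r$. The inequality in \eqref{eq:p} gives
\[
\norm{\xi-E_r\xi}^2\le\sum_{|x|>r}\nu(\Id-p_x)=O(r^{-\infty}).
\]
Fix $r_0$ with $E_{r_0}\xi\ne0$, and let $\xi_r=E_r\xi/\norm{E_r\xi}$ for $r\ge r_0$.

The matrix algebra $M_r=\hat\cA_{B_0(r)}$ commutes with $E_r$. By the identity in \eqref{eq:p}, $E_rAE_r\in M_rE_r$ for every local $A$. As $\nu$ is pure, local observables are weakly dense in $\mathcal B(\cH)$. Hence restriction to $E_r\cH$ is a $*$-isomorphism $M_r\to\mathcal B(E_r\cH)$ for every $r\ge r_0$.

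In particular, $E_{r_0}\cH$ contains a unit vector $\Omega$ fixed by all the $p_x$. It represents $\psi_0$ by \eqref{eq:p}, and some unitary $v_{r_0}\in M_{r_0}$ maps it to $\xi_{r_0}$. For $r>r_0$, the vectors $\xi_{r-1}$ and $\xi_r$ lie in $E_r\cH$ and have a positive inner product. The rotation in their plane is therefore a unitary $v_r\in M_r$ with
\[
v_r\xi_{r-1}=\xi_r,\qquad\norm{v_r-\Id}=\norm{\xi_r-\xi_{r-1}}=O(r^{-\infty}).
\]
The products $v_r\cdots v_{r_0}\in M_r$ converge in norm, at the rate $O(r^{-\infty})$, to a unitary $u$. Thus $u$ is almost local and $u\Omega=\xi$.
\end{proof}

\paragraph{Parent Hamiltonians.}
A time-independent $0$-chain $H$ is a \emph{parent Hamiltonian} for $\psi$ if $\psi$ is a locally unique gapped ground state of $H$. This means that for some $\Delta>0$ and all local $A$,
\begin{equation}\label{eq:gap}
-\ii\,\psi(A^*\delta^HA)\ge\Delta\big(\psi(A^*A)-|\psi(A)|^2\big).
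\end{equation}
By continuity, \eqref{eq:gap} then holds for all almost local $A$. Consequently $\psi$ is $\alpha^H$-invariant \cite[Proposition~5.3.19]{BR}, and in its GNS representation $\alpha^H_t(A)\Omega=\ee^{\ii t\mathsf H}A\Omega$, where $\mathsf H\Omega=0$ and $\mathsf H\ge\Delta$ on $\Omega^\perp$. For the last inequality, note that the vectors $A\Omega$ with $A$ almost local form a dense invariant subspace of the domain of $\mathsf H$, hence a core.

A symmetric parent Hamiltonian exists, by the averaging argument of~\cite{BBR}. Indeed, for $A\in\hat\cA_\Lambda$ with $\Lambda$ finite, \eqref{eq:p} gives
\[
\sum_x\psi_0\big(A^*[\Id-p_x,A]\big)\ge\psi_0\big(A^*(\Id-p_\Lambda)A\big)=\psi_0(A^*A)-|\psi_0(A)|^2 .
\]
Transporting this by $\alpha$, we see that $(e_x)$ satisfies \eqref{eq:gap} with $\Delta=1$. Since $\psi$ is symmetric, so does the average of $(e_x)$ over the two gauge groups.

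\subsection{Flux insertion and the Kubo formula}

\begin{defn}[Transporter]
A \emph{transporter} for $\psi$ is a time-independent $Q$-preserving $0$-chain $K$, concentrated on $\ell$, such that
\begin{equation}\label{eq:transport}
\psi(\delta^KA)=\psi(\delta^\up A)
\end{equation}
for all local, and hence all almost local, $A$. Its \emph{Kubo sum} is
\begin{equation}\label{eq:kubo}
\sigma(\psi,K):=2\pi\sum_x\psi(\delta_0K_x).
\end{equation}
\end{defn}

By Lemma~\ref{lem:conc} and \eqref{eq:boundary}, the family $(\delta_RK_x)$ is concentrated both on $\ell$ and on $\{x_1=-R\}$. Hence, uniformly in $R$,
\begin{equation}\label{eq:crossing}
\norm{\delta_RK_x}=O(|x-z_R|^{-\infty}),\qquad z_R=(-R,0).
\end{equation}
In particular, \eqref{eq:kubo} converges absolutely.

Let $H$ be a symmetric parent Hamiltonian with gap $\Delta$. Let $W$ be a filter function~\cite{HW,BMNS}, that is, a real odd function with $W(t)=O(|t|^{-\infty})$ and $\int W(t)\ee^{\ii tE}\,\dd t=-\ii/E$ for $|E|\ge\Delta$. Define
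\begin{equation}\label{eq:KH}
T(A)=\int_\RR W(t)\,\alpha^H_t(A)\,\dd t,\qquad K^H_x=-T(\delta^\up H_x).
\end{equation}

\begin{lem}\label{lem:transporter}
$K^H$ is a transporter for $\psi$.
\end{lem}

\begin{proof}
The map $T$ commutes with the adjoint and with both gauge groups, and is bounded in operator norm. By (L2) it is also bounded in each $\norm\cdot_{k,x}$, uniformly in $x$. So by \eqref{eq:boundary}, $K^H$ is a symmetric $0$-chain concentrated on $\ell$.

We have $K^H_x=\sum_{y_2>0}T(\ii[H_x,\hat Q_y])$. For local $A$, the commutators of these terms with $A$ are absolutely summable over $x$ and $y$, by (L1). Summing over $x$ first,
\[
\delta^{K^H}A=\sum_{y_2>0}\ii\,[T(\delta^H\hat Q_y),A].
\]
In the GNS representation, the spectral theorem gives
\[
T(\delta^H\hat Q_y)\,\Omega=\int_\RR W(t)\,\ee^{\ii t\mathsf H}\,\ii\mathsf H\,\hat Q_y\Omega\,\dd t=\big(\hat Q_y-\psi(\hat Q_y)\big)\Omega .
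\]
Both $T(\delta^H\hat Q_y)$ and $\hat Q_y$ are self-adjoint, so $\psi([T(\delta^H\hat Q_y),A])=\psi([\hat Q_y,A])$. The sum over $y$ is \eqref{eq:transport}.
\end{proof}

\begin{defn}[Defect state]
Given a transporter $K$, let $K_x(\phi)=\rho^\up_{-\phi}(K_x)$. Let $D_x(\phi)=K_x(\phi)$ if $x_1<0$, and $D_x(\phi)=0$ otherwise. With $\gamma_\phi=\alpha^D_\phi$, the \emph{defect state} is $\psi^D=\psi\circ\gamma_{2\pi}$.
\end{defn}

For $K=K^H$ this is exactly the defect state of~\cite{BST}. Indeed, the chain $H(\phi)=\rho^\up_{-\phi}(H)$ generates $\rho^\up_{-\phi}\alpha^H_t\rho^\up_\phi$, and $\partial_\phi H_x(\phi)=-\rho^\up_{-\phi}(\delta^\up H_x)$. Therefore
\[
K^H_x(\phi)=\int_\RR W(t)\,\alpha_t^{H(\phi)}\big(\partial_\phi H_x(\phi)\big)\,\dd t,
\]
which is the quasi-adiabatic generator used there.

\begin{prop}\label{prop:laughlin}
For every transporter $K$, the state $\psi^D$ is $\rho^Q$-invariant and equals $\psi\circ\Ad_u$ for an almost local unitary $u$. Moreover,
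\[
\cN_{\rho^Q}(\psi,\psi^D)=\sigma(\psi,K).
\]
In particular, $\sigma(\psi,K)\in\ZZ$.
\end{prop}

\begin{proof}
\emph{Step 1: local comparison.} Let $\psi_\phi=\psi\circ\rho^\up_\phi$. For every localized family $(A_x)$ we claim that, uniformly in $\phi\in[0,2\pi]$,
\begin{align}
(\psi\circ\gamma_\phi-\psi)(A_x)&=O(d(x,\ell_-)^{-\infty}),\label{eq:right}\\
(\psi\circ\gamma_\phi-\psi_\phi)(A_x)&=O(d(x,\ell_+)^{-\infty}).\label{eq:left}
\end{align}
The first bound follows from $\partial_s\gamma_s(A_x)=\gamma_s(\delta^{D(s)}A_x)$ and Lemma~\ref{lem:conc}, since $D(s)$ is concentrated on $\ell_-$. For the second, \eqref{eq:transport} gives $\partial_s\psi_s(A)=\psi_s(\delta^{K(s)}A)$ for almost local $A$. By (L2), the family $A_x(s)=\gamma_s^{-1}\gamma_\phi(A_x)$ is localized uniformly in $s$, and $\partial_sA_x(s)=-\delta^{D(s)}A_x(s)$. Hence
\[
\partial_s\,\psi_s(A_x(s))=\psi_s\big(\delta^{K(s)-D(s)}A_x(s)\big).
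\]
This is $O(d(x,\ell_+)^{-\infty})$ by Lemma~\ref{lem:conc}, since $K(s)-D(s)$ is concentrated on $\ell_+$. Comparing $s=0$ with $s=\phi$ proves \eqref{eq:left}.

\emph{Step 2: the unitary.} We have $\psi_{2\pi}=\psi$, and one of the distances $d(x,\ell_\pm)$ equals $|x|$. So \eqref{eq:right} and \eqref{eq:left}, with $\phi=2\pi$ and $A_x=e_x$, give $\psi^D(e_x)=O(|x|^{-\infty})$. Lemma~\ref{lem:count} provides $u$. The state $\psi^D$ is $\rho^Q$-invariant because $D$ is $Q$-preserving. By Lemma~\ref{lem:integer} the index is an integer, and since $\delta^Qu=\sum_y\ii[Q_y,u]$ converges absolutely,
\[
\cN_{\rho^Q}(\psi,\psi^D)=\lim_{R\to\infty}N_R,\qquad N_R:=\sum_{y\in\Lambda_R}(\psi-\psi^D)(Q_y).
\]

\emph{Step 3: the charge.} Integrate $\partial_\phi\gamma_\phi(Q_y)=\gamma_\phi(\delta^{D(\phi)}Q_y)$, use that $\rho^\up$ fixes $Q_y$, and sum over $y\in\Lambda_R$. This gives
\begin{equation}\label{eq:NR}
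N_R=\int_0^{2\pi}\sum_{x_1<0}(\psi\circ\gamma_\phi\circ\rho^\up_{-\phi})(\delta_RK_x)\,\dd\phi .
\end{equation}
The sums may be exchanged: by Lemma~\ref{lem:conc}, $\sum_{y\in\Lambda_R}\norm{[Q_y,K_x]}$ decays rapidly in both $|x_2|$ and $d(x,\Lambda_R)$, so it is summable over $\{x_1<0\}$.

We compare \eqref{eq:NR} with $\sigma_R:=2\pi\sum_x\psi(\delta_RK_x)$. By \eqref{eq:crossing}, the sites with $|x-z_R|\ge R/2$ contribute $O(R^{-\infty})$ to either expression. The remaining $O(R^2)$ sites have $x_1<0$ and $d(x,\ell_+)\ge R/2$. For them, \eqref{eq:left} with $A_x=\rho^\up_{-\phi}(\delta_RK_x)$ shows that the summand in \eqref{eq:NR} is $\psi(\delta_RK_x)+O(R^{-\infty})$. Thus $N_R-\sigma_R\to0$.

Finally, $\sigma_R$ does not depend on $R$. Indeed, by \eqref{eq:transport},
\[
\frac{\sigma_R-\sigma_{R-1}}{2\pi}=\sum_x\sum_{y_1=-R}\psi(\ii[Q_y,K_x])=-\sum_{y_1=-R}\psi(\delta^KQ_y)=-\sum_{y_1=-R}\psi(\delta^\up Q_y)=0,
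\]
where the double sum converges absolutely by Lemma~\ref{lem:conc}. Hence $N_R\to\sigma_0=\sigma(\psi,K)$.
\end{proof}

\subsection{The index of an invertible state}

\begin{defn}[Hall index~\cite{BST}]
A state $\omega$ on $\cA$ is \emph{symmetric invertible} if there is a state $\omega'$ on some $\cA'$, called an inverse, such that $\psi=\omega\stk\omega'$ is a symmetric SRE state. Its \emph{index} is
\[
\cI(\omega):=\cN_{\rho^Q}(\psi,\psi^D),
\]
where $\psi^D$ is the defect state of $K^H$ for a symmetric parent Hamiltonian $H$ of $\psi$.
\end{defn}

We can now state and prove the theorem of~\cite{BST}. Independence of the inverse in (ii) is not part of the statement there.

\begin{thm}\label{thm:main}
The index of a symmetric invertible state $\omega$ exists and has the following properties.
\begin{enumerate}
\item \emph{Integrality}: $\cI(\omega)\in\ZZ$.
\item \emph{Well-definedness}: $\cI(\omega)=\sigma(\omega\stk\omega',K)$ for every inverse $\omega'$ and every transporter $K$, and this number depends on $\omega$ alone. In particular, it is independent of the symmetric parent Hamiltonian and of the filter function.
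\item \emph{Continuity}: Every state $Q$-equivalent to $\omega$ is symmetric invertible and has the same index.
\item \emph{Additivity}: The stack of two symmetric invertible states $\omega_1,\omega_2$ is symmetric invertible, and $\cI(\omega_1\stk\omega_2)=\cI(\omega_1)+\cI(\omega_2)$.
\item \emph{Surjectivity}: Every integer is the index of a symmetric invertible state.
\end{enumerate}
\end{thm}

\begin{proof}
We will use twice that stacking respects our notions. A stack of symmetric SRE states $\psi^1,\psi^2$ is symmetric SRE. If $K^j$ is a transporter for $\psi^j$, then $K^1+K^2$ satisfies \eqref{eq:transport} for $\psi^1\stk\psi^2$, by the Leibniz rule on products of local observables.

\emph{(i)} Existence and integrality follow from Lemma~\ref{lem:transporter} and Proposition~\ref{prop:laughlin}.

\emph{(ii)} If $K$ and $L$ are transporters for $\psi$, then so is $K+s(L-K)$ for every real $s$. Its Kubo sum is an affine function of $s$, and it is an integer by Proposition~\ref{prop:laughlin}. Hence $\sigma(\psi,K)=\sigma(\psi,L)$.

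Now let $\omega',\omega''$ be two inverses, and let $K',K''$ be transporters for $\omega\stk\omega'$ and $\omega\stk\omega''$. Consider the four-layer SRE state $\omega\stk\omega'\stk\omega\stk\omega''$, with $Q$ the charge of layer~$1$. With subscripts indicating the layers on which a chain acts, both $K'_{12}+K''_{34}$ and $K''_{14}+K'_{32}$ are transporters for it. Chains that avoid layer~$1$ do not contribute to \eqref{eq:kubo}. The two Kubo sums are therefore $\sigma(\omega\stk\omega',K')$ and $\sigma(\omega\stk\omega'',K'')$, and we have just shown that they agree.

\emph{(iii)} Let $\beta_s$, $0\le s\le1$, be generated by a $Q$-preserving $0$-chain on $\cA$, which we regard as a symmetric chain on $\hat\cA$. Then $(\omega\circ\beta_s)\stk\omega'=\psi\circ\beta_s$ is symmetric SRE, so $\omega\circ\beta_s$ is symmetric invertible. The chain $\beta_s^{-1}(H)$ is a symmetric parent Hamiltonian for $\psi\circ\beta_s$ with the same gap as $H$. Its transporter \eqref{eq:KH} is
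\[
K^s_x=-\sum_{y_2>0}(\beta_s^{-1}\circ T\circ\beta_s)\big(\ii[\hat Q_y,\beta_s^{-1}(H_x)]\big),
\]
and
\[
\cI(\omega\circ\beta_s)=2\pi\sum_x\sum_{y\in\Lambda_0}(\psi\circ\beta_s)\big(\ii[Q_y,K^s_x]\big).
\]
By (L2), all locality bounds hold uniformly in $s$, so each of these series converges uniformly. Their terms are continuous in $s$, because $\beta_s$ and $\beta_s^{-1}$ are strongly continuous. Thus $\cI(\omega\circ\beta_s)$ is continuous and integer-valued, hence constant.

\emph{(iv)} The state $\omega_1'\stk\omega_2'$ is an inverse of $\omega_1\stk\omega_2$. The sum of the two transporters is a transporter for the stack, and its Kubo sum is the sum of the two Kubo sums. Now apply (ii).

\emph{(v)} This follows from Proposition~\ref{prop:free} below, since there are smooth maps $\mathbb T^2\to\mathbb S^2$ of every degree.
\end{proof}

\section{Quasi-free states and surjectivity}\label{sec:free}

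For a one-particle projection $P$, let $\omega_P$ be the gauge-invariant quasi-free state with $\omega_P(a^*(f)a(g))=\langle g,Pf\rangle$, and write $P^\perp=\Id-P$. A self-adjoint one-particle operator $b$ with kernel $b(x,y)=O(|x-y|^{-\infty})$ defines the $0$-chain
\[
\dd\Gamma(b)_x=\tfrac12\sum_y\big(a_x^*\,b(x,y)\,a_y+a_y^*\,b(y,x)\,a_x\big),
\]
where internal indices are summed. This chain generates $a^*(f)\mapsto a^*(\ee^{\ii tb}f)$, so that
\begin{equation}\label{eq:bog}
\omega_P\circ\alpha_t^{\dd\Gamma(b)}=\omega_{\ee^{-\ii tb}P\ee^{\ii tb}}.
\end{equation}

Let $\tau=(\tau_1,\tau_2,\tau_3)$ be the Pauli matrices. The doubling used in the next proof is a familiar device for free fermions, see for instance~\cite{Hastings}. The trace computation is the standard one~\cite{TKNN,ASS}, and a comparison of many-body and one-body Kubo formulas also appears in~\cite{MMMTW}.

\begin{prop}\label{prop:free}
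Let $\mathbf m:\mathbb T^2\to\mathbb S^2$ be smooth, and let $P$ be the translation-invariant projection on $\ell^2(\ZZ^2)\otimes\CC^2$ with symbol $\frac12(\Id+\mathbf m(k)\cdot\tau)$. Then $\omega_P$ is symmetric invertible and $\cI(\omega_P)=-\deg\mathbf m$.
\end{prop}

\begin{proof}
The kernel of $P$ decays rapidly because $\mathbf m$ is smooth. On two layers, let $\Pi=P\oplus P^\perp$ and $h=\frac\pi2P^\perp\otimes\tau_1$, where $\tau_1$ exchanges the layers. Then
\[
\ee^{-\ii h}=P\otimes\Id-\ii P^\perp\otimes\tau_1,\qquad\ee^{-\ii h}(\Id\oplus0)\,\ee^{\ii h}=\Pi .
\]
Since $\omega_{\Id\oplus0}$ is a pure product state, \eqref{eq:bog} shows that the symmetric state $\omega_\Pi=\omega_P\stk\omega_{P^\perp}$ is SRE.

Let $\chi_1$ and $\chi_2$ be the indicator functions of $\{x_1\ge0\}$ and $\{x_2>0\}$, and put
\[
\kappa=[\Pi,[\Pi,\chi_2]]=\Pi\chi_2\Pi^\perp+\Pi^\perp\chi_2\Pi .
\]
This operator does not mix the layers, and its kernel decays rapidly in $|x-y|$ and in $|x_2|$. Since $\chi_2-\kappa$ commutes with $\Pi$, differentiating \eqref{eq:bog} shows that $\dd\Gamma(\kappa)$ satisfies \eqref{eq:transport}. So $\dd\Gamma(\kappa)$ is a transporter for $\omega_\Pi$.

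Only the first block $\kappa_1=P\chi_2P^\perp+P^\perp\chi_2P$ enters the Kubo sum, and $[\chi_1,\kappa_1]$ has an absolutely summable kernel. By Theorem~\ref{thm:main}(ii) and the identity $P[P,\chi_i][P,\chi_j]=-P\chi_iP^\perp\chi_jP$,
\[
\cI(\omega_P)=2\pi\ii\Tr\big(P[\chi_1,\kappa_1]P\big)=-2\pi\ii\Tr\big(P\big[[P,\chi_1],[P,\chi_2]\big]\big).
\]
Expand the trace as an absolutely convergent sum over three sites $x,y,z$, and sum first over their common translations. For $\{i,j\}=\{1,2\}$,
\[
\sum_{w\in\ZZ^2}\big(\chi_i(z+w)-\chi_i(y+w)\big)\big(\chi_j(x+w)-\chi_j(z+w)\big)=(z_i-y_i)(x_j-z_j).
\]
This replaces each $\chi_j$ by the position operator $X_j$, and the trace by the trace per unit cell. The symbol of $[P,X_j]$ is $-\ii\partial_jP(k)$, so
\[
\cI(\omega_P)=\frac{\ii}{2\pi}\int_{\mathbb T^2}\tr\big(P[\partial_1P,\partial_2P]\big)\,\dd^2k
=-\frac1{4\pi}\int_{\mathbb T^2}\mathbf m\cdot(\partial_1\mathbf m\times\partial_2\mathbf m)\,\dd^2k=-\deg\mathbf m .\qedhere
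\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS} A.~Artymowicz, A.~Kapustin and N.~Sopenko. Quantization of the higher Berry curvature and the higher Thouless pump. arXiv:2305.06399.

\bibitem{ASS} J.~E. Avron, R.~Seiler and B.~Simon. Charge deficiency, charge transport and comparison of dimensions. \emph{Commun. Math. Phys.} 159, 399--422, 1994.

\bibitem{BBDF} S.~Bachmann, A.~Bols, W.~De~Roeck and M.~Fraas. A many-body index for quantum charge transport. \emph{Commun. Math. Phys.} 375, 1249--1272, 2020.

\bibitem{BBR} S.~Bachmann, A.~Bols and M.~Rahnama. Many-body Fu--Kane--Mele index. arXiv:2406.19463.

\bibitem{BMNS} S.~Bachmann, S.~Michalakis, B.~Nachtergaele and R.~Sims. Automorphic equivalence within gapped phases of quantum lattice systems. \emph{Commun. Math. Phys.} 309, 835--871, 2012.

\bibitem{BST} S.~Bachmann, J.~Shapiro and C.~Tauber. The index of a pair of pure states and the interacting integer quantum Hall effect. arXiv:2507.10807.

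\bibitem{BTW} L.~Becker, S.~Teufel and M.~Wesle. Automorphic equivalence within gapped phases of infinitely extended fermion systems. arXiv:2507.13321.

\bibitem{BR} O.~Bratteli and D.~W. Robinson. \emph{Operator Algebras and Quantum Statistical Mechanics 2}. Second edition, Springer, 1997.

\bibitem{Chaiken} J.~M. Chaiken. \emph{Finite-Particle Representations and States of the Canonical Commutation Relations}. PhD thesis, MIT, 1966.

\bibitem{DDR} G.-F. Dell'Antonio, S.~Doplicher and D.~Ruelle. A theorem on canonical commutation and anticommutation relations. \emph{Commun. Math. Phys.} 2, 223--230, 1966.

\bibitem{Drouot} A.~Drouot. Fractional Hall conductance in quantum spin systems. arXiv:2612.10740.

\bibitem{Hastings} M.~B. Hastings. The stability of free Fermi Hamiltonians. \emph{J. Math. Phys.} 60, 042201, 2019.

\bibitem{HM} M.~B. Hastings and S.~Michalakis. Quantization of Hall conductance for interacting electrons on a torus. \emph{Commun. Math. Phys.} 334, 433--471, 2015.

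\bibitem{HW} M.~B. Hastings and X.-G. Wen. Quasiadiabatic continuation of quantum states: the stability of topological ground-state degeneracy and emergent gauge invariance. \emph{Phys. Rev. B} 72, 045141, 2005.

\bibitem{KS} A.~Kapustin and N.~Sopenko. Hall conductance and the statistics of flux insertions in gapped interacting lattice systems. \emph{J. Math. Phys.} 61, 101901, 2020.

\bibitem{Laughlin} R.~B. Laughlin. Quantized Hall conductivity in two dimensions. \emph{Phys. Rev. B} 23, 5632--5633, 1981.

\bibitem{MMMTW} G.~Marcelli, T.~Miyao, D.~Monaco, S.~Teufel and M.~Wesle. The colored Hofstadter butterfly as a many-body quantum Hall phase diagram. arXiv:2606.26256.

\bibitem{MS} A.~Mazhar and J.~Shapiro. The $\ZZ_2$-index of a pair of pure states and the topology of interacting 1D superconductors. arXiv:2608.28796.

\bibitem{TW} S.~Teufel and T.~Wessel. Lieb--Robinson bounds, automorphic equivalence and LPPL for long-range interacting fermions. 2025.

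\bibitem{TKNN} D.~J. Thouless, M.~Kohmoto, M.~P. Nightingale and M.~den Nijs. Quantized Hall conductance in a two-dimensional periodic potential. \emph{Phys. Rev. Lett.} 49, 405--408, 1982.

\end{thebibliography}

\end{document}
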